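# Hanbury Brown-Twiss correlations of a quenched spinor condensate with an arbitrary density profile

Claude

*Autonomous unpublished manuscript*

**Abstract.** We solve the multimode Bogoliubov dynamics of a quenched, inhomogeneous spin-1 condensate at high gain. We prove that the one-body density matrix of the created atoms is that of an ideal Boltzmann gas at temperature $\hbar/2k_Bt$, where $t$ is the hold time. The gas moves in a potential fixed by the condensate density, and the error bound holds for any profile in any dimension. We also obtain explicit bounds on the growth rates, valid at any gain. For a Thomas-Fermi cloud the Hanbury Brown-Twiss function, the density profile and the number of modes follow in closed form, with an error that is uniform from the many-mode to the single-mode regime. The correlation length turns out to be a different quantity from the width of the most unstable mode.

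## I. INTRODUCTION

A spinor condensate quenched across a phase transition amplifies its own vacuum fluctuations [1–3]. In a large cloud many spatial modes grow together, so each realization produces a different pattern of spin domains. The Hanbury Brown-Twiss (HBT) function $g_2$ measures the size of these domains.

Vinit and Raman [1] measured $g_2$ in an antiferromagnetic sodium condensate and found thermal bunching. They diagonalized the Bogoliubov equations numerically for a Thomas-Fermi profile and compared the decay length of $g_2$ with the width of the most unstable mode. They did not calculate $g_2$ itself.

The uniform gas is understood analytically. Lamacraft obtained its correlation function, including a length that grows as $t^{1/2}$ after a shallow quench [4]. Mias *et al.* derived the thermal statistics of each mode [5]. For a trapped gas, Baraban *et al.* reduced the correlation function to a matrix problem that they solved numerically [6]. Resonances with individual trap modes have also been studied [7,8]. For large clouds, simulations have been compared with the uniform growth rate at a fitted density [9] or at the peak density [10]. Related ideas appear in optics, where high gain reduces the number of Schmidt modes [11] and Gaussian coherence functions have Hermite modes [12].

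Here we treat the inhomogeneous multimode problem analytically, without a local density, hydrodynamic or few-mode approximation. To our knowledge, the growth bounds and the error-controlled Boltzmann law below are new. The proofs use the energy method of stability theory (see, for example, Ref. [13]) and the volume estimate used for Lyapunov exponents [14]. The main new ingredient is an exact identity, Eq. (15).

Section II defines the problem and Section III states the results. Section IV contains the proofs. Section V returns to the experiment, and Section VI concludes.

## II. BACKGROUND

### A. Hamiltonian

We set $\hbar=1$. The atoms start in the $m=0$ state with density $n_0(\mathbf x)$, and the $m=\pm1$ states are empty. At $t=0$ the quadratic Zeeman shift is switched to $q=-Q<0$. To second order in the fields $\psi_\pm$,

$$\hat H_B=\int d\mathbf x\Big[\sum_{m=\pm}\psi_m^\dagger(L-Q+U)\psi_m+U(\psi_+^\dagger\psi_-^\dagger+\psi_+\psi_-)\Big].$$

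Here $U=c_2n_0(\mathbf x)$ and $L=-\nabla^2/2M+V_{\rm trap}+c_0n_0-\mu$. The operator $L$ is nonnegative because the nodeless condensate wavefunction is its zero mode [6]. Reference [1] replaces $L$ by the kinetic energy in a box.

We cover both cases by assuming only the following:

* $L$ is real, self-adjoint and nonnegative, with discrete spectrum.
* $0\le U(\mathbf x)\le U_0$.
* $0<Q<U_0$.

The last condition is the whole range in which the fastest mode of the uniform gas has zero momentum. We define

$$\Gamma_0=\sqrt{Q(2U_0-Q)},\qquad \rho=1-\frac{Q}{U_0},\qquad w(\mathbf x)=\frac{U(\mathbf x)}{U_0}.$$

Thus $\Gamma_0$ is the growth rate of a uniform gas at the peak density. The equations of motion are

$$i\partial_t\begin{pmatrix}\psi_+\\ \psi_-^\dagger\end{pmatrix}=\mathbb M\begin{pmatrix}\psi_+\\ \psi_-^\dagger\end{pmatrix},\qquad \mathbb M=\begin{pmatrix}L-Q+U&U\\-U&-(L-Q+U)\end{pmatrix}.\tag{1}$$

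### B. Observables

The results are expressed through the Schrödinger operator

$$H=\frac{(U_0-Q)L+Q\,[U_0-U(\mathbf x)]}{\Gamma_0}.\tag{2}$$

Its eigenvalues are $e_0\le e_1\le\dots$, with real orthonormal eigenfunctions $\phi_j$.

One can guess Eq. (2) by expanding the uniform growth rate about its maximum. That expansion is not a derivation. It fails at high momentum and near the edge of the cloud, and the eigenvectors of $\mathbb M$ are not orthogonal.

We count atoms in the $J$ modes with $e_j\le\Lambda$, and write $\Pi$ for the projector onto them. The resolution cutoff $\Lambda\ge\Gamma_0$ is arbitrary but fixed. It affects only what is observed, since the dynamics is never truncated.

Write the solution of Eq. (1) as $\psi_+(t)=u\,\psi_+(0)+v\,\psi_-^\dagger(0)$. The observed one-body density matrix is $G=\Pi vv^\dagger\Pi$. The state is Gaussian and $\langle\psi_+\psi_+\rangle=0$, so Wick's theorem gives

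$$g_2(\mathbf x,\mathbf x')=1+\frac{|G(\mathbf x,\mathbf x')|^2}{G(\mathbf x,\mathbf x)\,G(\mathbf x',\mathbf x')}.\tag{3}$$

Below, $\|\cdot\|_1$ and $\|\cdot\|_2$ are the trace and Hilbert-Schmidt norms of an operator. The letter $C$ denotes constants that depend only on $Q/U_0$ and $\Lambda/\Gamma_0$. They do not depend on time, on the size of the cloud or on its profile.

## III. RESULTS ON HANBURY BROWN-TWISS CORRELATIONS

### A. Growth of spin fluctuations

**Theorem 1.** *Let*

$$\gamma_j=\frac{\Gamma_0}{\sqrt{1+2e_j/\Gamma_0}}.\tag{4}$$

*Any $k$ eigenvalues $E_j$ of $\mathbb M$ with linearly independent eigenvectors satisfy $\sum{\rm Im}\,E_j\le\sum_{j<k}\gamma_j$.*

*Moreover, restrict the propagator to any finite-dimensional space of initial data in the domain of $\mathbb M$. Its singular values $s_0\ge s_1\ge\dots$, in the time-independent norm (14), satisfy*

$$\sum_{j<k}s_j^2\le\sum_{j<k}e^{2\gamma_jt}\qquad(t\ge0).\tag{5}$$

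In particular, no density profile is more unstable than the uniform gas at the peak density. The zero-point energy $e_0$ gives an explicit reduction of the rate.

### B. Boltzmann statistics for the spatial modes

Let

$$G_0=\Big(\frac{U_0}{2\Gamma_0}\Big)^2e^{2\Gamma_0t}\,e^{-2tH}\,\Pi,\qquad Z=\sum_{j<J}e^{-2te_j}.\tag{6}$$

With $\beta_j=e_j+\Gamma_0\|(1-w)\phi_j\|$, define the error function

$$\mathcal E=\sum_{j<J}e^{-te_j}\,\frac{\beta_j+t\beta_j^2}{\Gamma_0}+Je^{-2\Gamma_0t/5}.\tag{7}$$

**Theorem 2.** *For every density profile and every $t\ge0$,*

$$\Big\|e^{-\Gamma_0t}v\Pi+\frac{iU_0}{2\Gamma_0}e^{-tH}\Pi\Big\|_2^2\le C\mathcal E.\tag{8}$$

*Consequently, with $\epsilon^2=\mathcal E/Z$,*

$$\|G-G_0\|_1\le C\epsilon(1+\epsilon)\,{\rm Tr}\,G_0,\qquad \|G-G_0\|_2\le Ce^{2\Gamma_0t}\sqrt{\mathcal E}.$$

The operator $G_0$ is the density matrix of an ideal Boltzmann gas at inverse temperature $2t$. Its particles have mass $M\Gamma_0/(U_0-Q)$, and the potential in Eq. (2) is lowest where the condensate is densest.

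Reference [5] gives thermal statistics within each mode, at a temperature that depends on the mode. Theorem 2 adds that one temperature governs the distribution *among* modes. The populated modes have $e_j\sim1/t$, so $\epsilon^2$ is of order $1/\Gamma_0t$ when $\beta_j$ is comparable to $e_j$. We prove this estimate for a harmonic trap.

### C. Correlations in a harmonic trap

Take $U=U_0(1-\sum_ix_i^2/R_i^2)$ in $d\le3$ dimensions, and $L=-\nabla^2/2M$ with a hard wall at the Thomas-Fermi surface. For $d=1$ this is the model of Ref. [1]. Then $H$ is a harmonic oscillator enclosed by the wall. Its frequencies and oscillator lengths are given by

$$\Omega_i=\frac1{R_i}\sqrt{\frac{2U_0(U_0-Q)}{M(2U_0-Q)}},\qquad \lambda_i^2=R_i\sqrt{\frac{U_0-Q}{2MQU_0}}.\tag{9}$$

Let $\bar H$ be the same oscillator without the wall, and let $\bar G=(U_0/2\Gamma_0)^2e^{2(\Gamma_0-\bar H)t}$.

**Corollary.** *If $\Gamma_0t\ge1$ and all $\Omega_it\le\tau_0$, then*

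$$\|G-\bar G\|_p\le\frac{C}{\sqrt{\Gamma_0t}}\,\|\bar G\|_p,\qquad p=1,2,\tag{10}$$

*where $C$ may also depend on the arbitrary constant $\tau_0$.*

The case $p=1$ bounds the integrated relative error of the mean density. The case $p=2$ does the same for the density covariance $|G(\mathbf x,\mathbf x')|^2$. The ingredients of Eq. (3) are therefore controlled however many modes are excited.

Mehler's formula [15] gives

$$\bar G(\mathbf x,\mathbf x')\propto\prod_i\exp\Big[-\frac{(x_i+x_i')^2\tanh\Omega_it+(x_i-x_i')^2\coth\Omega_it}{4\lambda_i^2}\Big].$$

At high gain the HBT function is therefore

$$\boxed{\,g_2(\mathbf x,\mathbf x')=1+\exp\Big[-\sum_i\frac{(x_i-x_i')^2}{\xi_i^2}\Big],\qquad \xi_i^2=\lambda_i^2\sinh2\Omega_it.\,}\tag{11}$$

The mean density is Gaussian. Its variances $\sigma_i^2$, the atom number $N_+$, and the effective number of modes $K=({\rm Tr}\,G)^2/{\rm Tr}\,G^2$ are

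$$\sigma_i^2=\frac{\lambda_i^2}{2}\coth\Omega_it,\qquad N_+=\frac{(U_0/2\Gamma_0)^2e^{2\Gamma_0t}}{\prod_i2\sinh\Omega_it},\qquad K=\prod_i\coth\Omega_it.\tag{12}$$

Three consequences can be tested directly.

1. The correlation length grows while the cloud of created atoms narrows. Their product is $\xi_i\sigma_i=\lambda_i^2\cosh\Omega_it$, which is nearly constant when many modes are excited.
2. Since ${\rm Var}\,N_+={\rm Tr}\,G+{\rm Tr}\,G^2$, the relative variance of the total number is $1/K$ at high gain.
3. For $Q\ll U_0$, the number of modes at a given hold time does not depend on the quench depth.

For $\Omega_it\ll1$ the trap size drops out of $\xi_i$, and we recover the $t^{1/2}$ law of the uniform gas [4].

## IV. THEORY

### A. An energy identity

Equation (1) is linear, so we may study its c-number solutions. We take initial data in the domain of $L$. The evolution preserves this domain because $U$ is bounded.

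Put $X=\psi_++\psi_-^\dagger$ and $P=i(\psi_+-\psi_-^\dagger)$. Then

$$\dot X=(Q-L)P,\qquad \dot P=(2U-Q+L)X.$$

With $\eta=\Gamma_0/Q$, the variables $z_\pm=P\pm\eta X$ obey

$$\dot z_+=Dz_+-Bz_-,\qquad \dot z_-=Bz_+-Dz_-,\tag{13}$$

where $D=\Gamma_0-H$ and $B=[U_0L-Q(U_0-U)]/\Gamma_0$. Using $\Gamma_0^2=QU_0(1+\rho)$ and $L\ge0$, we find

$$D+\rho B=\Gamma_0w,\qquad H\ge\frac{\Gamma_0(1-w)}{1+\rho}.$$

For $z=(z_+,z_-)$, let $\zeta=z_++\rho z_-$ and define

$$\begin{aligned}\mathcal N(z)&=\langle z_+,wz_+\rangle+\langle z_-,wz_-\rangle+T/\Gamma_0,\\ T&=\langle\zeta,H\zeta\rangle+(1-\rho^2)\langle z_-,Hz_-\rangle.\end{aligned}\tag{14}$$

We have $T\ge(1-|\rho|)\sum_\pm\langle z_\pm,Hz_\pm\rangle$. The lower bound on $H$ then gives $\|z\|^2\le C\mathcal N(z)$. Thus $\mathcal N$ is a squared norm, and we write $\mathcal N(\cdot,\cdot)$ for its inner product.

The relation $D+\rho B=\Gamma_0w$ allows us to rewrite it as

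$$\mathcal N=\|z\|^2+2\rho\,{\rm Re}\langle z_+,z_-\rangle+\frac{\rho}{\Gamma_0}\Big[\sum_\pm\langle z_\pm,Bz_\pm\rangle-2\,{\rm Re}\langle z_+,Dz_-\rangle\Big].$$

The bracket is conserved, because its derivative is $2\,{\rm Re}\langle\dot z_-,\dot z_+\rangle-2\,{\rm Re}\langle\dot z_+,\dot z_-\rangle=0$. When the other two terms are differentiated, all products of $z_+$ with $z_-$ cancel. What remains is $D+\rho B$ in each component, with opposite signs:

$$\tfrac12\dot{\mathcal N}=\Gamma_0\big[\langle z_+,wz_+\rangle-\langle z_-,wz_-\rangle\big].\tag{15}$$

This identity is exact and contains no derivative of the density profile. It can also be written as $\frac12\dot{\mathcal N}=\Gamma_0\mathcal N-\mathcal D$, where

$$\mathcal D=T+2\Gamma_0\langle z_-,wz_-\rangle\ \ge\ \langle\zeta,H\zeta\rangle+(1-\rho)\Gamma_0\|z_-\|^2.\tag{16}$$

The inequality again follows from the lower bound on $H$.

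### B. Eigenvalue spectrum

We now prove Theorem 1. Suppose that $\zeta$ is orthogonal to $\phi_0,\dots,\phi_{j-1}$, and put $r=\gamma_j/\Gamma_0\in(0,1]$. At each point, maximizing over $z_-$ at fixed $\zeta$ gives

$$(1-r)|\zeta-\rho z_-|^2-(1+r)|z_-|^2\le\frac{(1-r^2)\,|\zeta|^2}{1+r-\rho^2(1-r)}\le\frac{1-r^2}{2r}|\zeta|^2.$$

By Eq. (4), the last coefficient equals $re_j/\Gamma_0$. Multiply by $w$, integrate, and use $w\le1$ and $e_j\|\zeta\|^2\le T$. The result is

$$(1-r)\langle z_+,wz_+\rangle-(1+r)\langle z_-,wz_-\rangle\le rT/\Gamma_0.$$

By Eqs. (14) and (15), this says that $\frac12\dot{\mathcal N}\le\gamma_j\mathcal N$.

We imposed only $j$ linear conditions. By the min-max principle, on any finite-dimensional subspace the eigenvalues of the form $\frac12\dot{\mathcal N}$ relative to $\mathcal N$, in decreasing order, are at most $\gamma_0,\gamma_1,\dots$.

Take $k$ independent solutions, and let $V(t)^2$ be their Gram determinant in the inner product $\mathcal N$. Then $d\ln V/dt$ is the trace of this form on their span. Hence

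$$V(t)\le V(0)\exp\Big(t\sum_{j<k}\gamma_j\Big).$$

Choosing eigenvectors of $\mathbb M$ proves the first statement.

Choosing the first $k$ singular vectors gives $\prod_{j<k}s_j\le\prod_{j<k}e^{\gamma_jt}$ for every $k$. Weyl's lemma states that such bounds on all partial products of two decreasing nonnegative sequences imply the same bounds on their partial sums [16]. Applied to the squares, it gives Eq. (5). ∎

### C. Arbitrary density profile

We turn to Theorem 2. Let $S(t)$ be the propagator of Eq. (13) multiplied by $e^{-\Gamma_0t}$. Along $S$ we have $\dot{\mathcal N}=-2\mathcal D\le0$.

We restrict the initial data to the $2J$-dimensional space $\mathcal K={\rm Ran}\,\Pi\oplus{\rm Ran}\,\Pi$. On this space $\mathcal N(z)\le C\|z\|^2$.

For $j<J$, put $f_j=(\phi_j,0)$. We have $\beta_j\le C\Gamma_0$ and $\|B\phi_j\|\le\beta_j/|\rho|$. From Eq. (14),

$$\mathcal N(f_j,z)-\langle\phi_j,z_+\rangle=\frac{e_j}{\Gamma_0}\langle\phi_j,\zeta\rangle-\langle(1-w)\phi_j,z_+\rangle,$$

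and therefore

$$|\mathcal N(f_j,z)-\langle\phi_j,z_+\rangle|\le C\beta_j\|z\|/\Gamma_0.\tag{17}$$

The idea is that the vectors $f_j$ nearly exhaust the total gain allowed by Theorem 1. This leaves little room for anything else to grow.

**Step 1: one mode.** Let $z(s)=S(s)f_j$ and $\alpha(s)=\langle\phi_j,z_+(s)\rangle$. Then $|\alpha|\le\|z\|\le C$, and

$$\dot\alpha=-e_j\alpha-\langle B\phi_j,z_-\rangle,\qquad\alpha(0)=1.\tag{18}$$

Set $y=\mathcal N(z)-|\alpha|^2$. In Eq. (16) we use

$$\langle\zeta,H\zeta\rangle\ge e_j|\langle\phi_j,\zeta\rangle|^2\ge e_j|\alpha|^2-2e_j|\alpha|\,\|z_-\|.$$

The terms $e_j|\alpha|^2$ then cancel in $\dot y$, leaving

$$\dot y\le-2(1-\rho)\Gamma_0\|z_-\|^2+C\beta_j\|z_-\|\le-(1-\rho)\Gamma_0\|z_-\|^2+C\beta_j^2/\Gamma_0.$$

Equation (17) gives $y(0)\le C\beta_j/\Gamma_0$. Combined with $\mathcal N(z)\mathcal N(f_j)\ge|\mathcal N(f_j,z)|^2$, it also gives $y(t)\ge-C\beta_j/\Gamma_0$. Integrating,

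$$\int_0^t\|z_-\|^2\,ds\le C(\beta_j+t\beta_j^2)/\Gamma_0^2.$$

Now integrate Eq. (18) and apply the Cauchy-Schwarz inequality, noting that $\beta_j\sqrt t\le(\beta_j+t\beta_j^2)^{1/2}$. A final use of Eq. (17) yields

$$\big|\mathcal N(f_j,S(t)f_j)-e^{-te_j}\big|\le C(\beta_j+t\beta_j^2)/\Gamma_0.\tag{19}$$

**Step 2: all modes.** In this step, Hilbert-Schmidt norms and products refer to $\mathcal N$, with inputs in $\mathcal K$. We compare $S=S(t)$ with the operator

$$Az=\sum_{j<J}e^{-te_j}f_j\,\mathcal N(f_j,z).$$

Three estimates are needed.

First, Eq. (4) implies $e_j-3e_j^2/2\Gamma_0\le\Gamma_0-\gamma_j\le e_j$. If $e_j\le\Gamma_0/3$, then $\Gamma_0-\gamma_j\ge e_j/2$, so

$$e^{-2t(\Gamma_0-\gamma_j)}\le e^{-2te_j}+3te_j^2e^{-te_j}/\Gamma_0.$$

If $e_j>\Gamma_0/3$, which includes every $j\ge J$, then $\Gamma_0-\gamma_j>\Gamma_0/5$. Equation (5) with $k=2J$ therefore gives

$$\|S\|_2^2\le Z+C\mathcal E.$$

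Second, Eq. (19) gives

$${\rm Re}\,{\rm Tr}(A^*S)={\rm Re}\sum_{j<J}e^{-te_j}\mathcal N(f_j,Sf_j)\ge Z-C\mathcal E.$$

Third, the Gram matrix $\mathcal N(f_j,f_k)$ is the matrix of $w+H/\Gamma_0$, which lies between $0$ and $1+H/\Gamma_0$. Hence

$$\|A\|_2^2=\sum_{j,k<J}e^{-t(e_j+e_k)}|\mathcal N(f_j,f_k)|^2\le\sum_{j<J}e^{-2te_j}\Big(1+\frac{e_j}{\Gamma_0}\Big)^2\le Z+C\mathcal E.$$

Expanding the square, the terms $Z$ cancel and we obtain $\|S-A\|_2^2\le C\mathcal E$.

**Step 3: return to the atoms.** The same bound holds in the ordinary Hilbert-Schmidt norm. This is because $\mathcal N\le C\|\cdot\|^2$ on the inputs and $\|\cdot\|^2\le C\mathcal N$ on the outputs.

Let $A_0z=(e^{-tH}z_+,0)$. Equation (17) gives

$$\|A-A_0\|_2^2\le C\sum_{j<J}e^{-2te_j}\beta_j^2/\Gamma_0^2\le C\mathcal E.$$

Thus $\|S-A_0\|_2^2\le C\mathcal E$.

The function $vf$ is the component $\psi_+(t)$ of the solution with $\psi_+(0)=0$ and $\psi_-^\dagger(0)=f$. In our variables,

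$$z_\pm(0)=(-i\pm\eta)f,\qquad \psi_+=\tfrac14\big[(\eta^{-1}-i)z_+-(\eta^{-1}+i)z_-\big].$$

Since $\frac14(\eta^{-1}-i)(\eta-i)=-iU_0/2\Gamma_0$, Eq. (8) follows.

To pass to $G$, note that $\mathbb M^\dagger=\sigma_z\mathbb M\sigma_z$ and $\sigma_x\mathbb M\sigma_x=-\mathbb M$. The propagator $W=e^{-it\mathbb M}$ therefore satisfies $W^\dagger=\sigma_z\sigma_xW\sigma_x\sigma_z$. Its lower left entry reads $v^\dagger=-v$, so $G=(v\Pi)^\dagger(v\Pi)$.

Let $v_0=-i(U_0/2\Gamma_0)e^{(\Gamma_0-H)t}\Pi$. Then

$$G-G_0=(v\Pi-v_0)^\dagger v\Pi+v_0^\dagger(v\Pi-v_0).\tag{20}$$

The trace-norm bound follows from Eq. (8) and $\|ab\|_1\le\|a\|_2\|b\|_2$. The Hilbert-Schmidt bound follows because $v\Pi$ and $v_0$ have operator norm at most $Ce^{\Gamma_0t}$. ∎

### D. Thomas-Fermi density profile

To prove the Corollary, write $H=-a\nabla^2+\nu$, with

$$a=\frac{U_0-Q}{2M\Gamma_0},\qquad \nu=\frac{\Gamma_0(1-w)}{1+\rho}=\sum_i\frac{\Omega_i^2x_i^2}{4a}.$$

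The levels $\bar e_j$ of $\bar H$ satisfy $e_j\ge\bar e_j\ge\frac12\sum_i\Omega_i$. Its partition function is

$$\bar Z(s)={\rm Tr}\,e^{-2s\bar H}=\prod_i(2\sinh\Omega_is)^{-1}.$$

Because $\Omega_it\le\tau_0$, we have $\bar Z(ct)\le C\bar Z(t)$ for each fixed $c>0$. We show that three errors are each at most $C\bar Z(t)/\Gamma_0t$.

*The error function.* Integration by parts gives

$$e_j^2=a^2\|\nabla^2\phi_j\|^2+\|\nu\phi_j\|^2+2a\!\int\!\nu|\nabla\phi_j|^2-\tfrac12\sum_i\Omega_i^2.$$

Hence $\|\nu\phi_j\|^2\le3e_j^2$ and $\beta_j\le Ce_j$. The sum in Eq. (7) is then at most $C\bar Z(t/4)/\Gamma_0t$.

For the last term of Eq. (7), use $J\le e^{2s\Lambda}\bar Z(s)$ with $s=\Gamma_0t/10\Lambda$. That term is at most $Ce^{-\Gamma_0t/5}\bar Z(t)$.

*The cutoff.* We have $\|e^{-tH}(1-\Pi)\|_2^2\le e^{-\Lambda t}\bar Z(t/2)$.

*The wall.* By the Feynman-Kac formula [15], the kernel of $e^{-tH}$ lies pointwise between zero and the kernel of $e^{-t\bar H}$. Therefore

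$$\|e^{-tH}-e^{-t\bar H}\|_2^2\le\sum_j\big(e^{-2t\bar e_j}-e^{-2te_j}\big).\tag{21}$$

Let $\vartheta$ rise linearly from $0$ to $\pi/2$ as $(\sum_ix_i^2/R_i^2)^{1/2}$ goes from $1/2$ to $1$, and be constant elsewhere. Then $a|\nabla\vartheta|^2\le C\bar e_0^2/\Gamma_0$.

Let $\phi$ be a unit vector in the span of the lowest $j+1$ oscillator states. The trial function $\phi\cos\vartheta$ vanishes at the wall. The energies of $\phi\cos\vartheta$ and $\phi\sin\vartheta$ add up to $\langle\phi,(\bar H+a|\nabla\vartheta|^2)\phi\rangle$, so the first is at most $\bar e_j+C\bar e_0^2/\Gamma_0$. Also $\nu\ge\Gamma_0/8$ wherever $\vartheta\ne0$, so $\|\phi\cos\vartheta\|^2\ge1-8\bar e_j/\Gamma_0$.

The min-max principle gives $e_j\le\bar e_j+C\bar e_j^2/\Gamma_0$ whenever $\bar e_j\le\Gamma_0/16$. These levels contribute at most $C\bar Z(t/2)/\Gamma_0t$ to Eq. (21). The remaining levels contribute at most $e^{-\Gamma_0t/16}\bar Z(t/2)$.

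Equation (8) thus holds with $e^{-t\bar H}$ in place of $e^{-tH}\Pi$ and with right side $C\bar Z(t)/\Gamma_0t$. The argument of Eq. (20) gives Eq. (10). For $p=2$ we also use $\bar Z(t)/\bar Z(2t)=\prod_i2\cosh\Omega_it\le C$. ∎

### E. Ferromagnetic interactions

For $c_2<0$ and $q=Q>0$, the complex conjugate of a solution obeys Eq. (1) with $U\to|U|$ and $L\to-L$. Let $|U|\le U_0$ and $U_0<Q<2U_0$. Then

$$H=\frac{(Q-U_0)L+Q(U_0-|U|)}{\Gamma_0},\qquad -1<\rho<0.$$

The algebra of Section IV A is unchanged. Beyond that algebra, the proofs use only $0<|\rho|<1$, $0\le w\le1$ and the lower bound on $H$, all of which still hold. Both theorems therefore apply to these ferromagnetic quenches, with $v$ replaced by its complex conjugate in Eq. (8).

## V. COMPARISON OF THEORY WITH EXPERIMENT

Reference [1] uses sodium with $U_0/2\pi=96$ Hz, $Q/2\pi=4.2$ Hz and $R=340\ \mu$m. These values give

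$$\Gamma_0=176\ {\rm s}^{-1},\qquad \Omega=3.75\ {\rm s}^{-1},\qquad \lambda=49\ \mu{\rm m}.$$

The data were taken at $\Gamma_0t\approx3$, and we have not evaluated the constant in Eq. (10). The numbers below are therefore leading-order estimates, without certified error bars.

**Modes.** The lowest oscillator mode has rms width $\lambda/\sqrt2=34.7\ \mu$m. Numerical diagonalization in Ref. [1] gave $35\ \mu$m for the most unstable mode.

Equation (12) gives $K\approx17$ at 16 ms and $K\approx13$ at 20 ms. Reaching $K=2$ would require $\Omega t=0.55$, and hence a gain $e^{2\Gamma_0t}>e^{51}$. The condensate is depleted long before that. This explains the slow approach to a single mode reported in Ref. [1].

**Correlation length.** The half-width of $g_2-1$ is $x_{1/2}=\lambda\sqrt{\ln2\,\sinh2\Omega t}$, which is $14\ \mu$m at 16 ms. The measured value was $33\ \mu$m, and Ref. [1] compared it with the $35\ \mu$m mode width.

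These are different quantities. The mode width is independent of time, whereas $x_{1/2}$ grows. The two coincide only at $t\approx89$ ms, when Eq. (12) would require about $10^{14}$ atoms. Their agreement in the experiment is therefore not a prediction of the high-gain theory, and a factor of about two remains unexplained.

Two simple effects do not remove this factor.

* An incoherent seed of $n_s$ atoms in every mode replaces $vv^\dagger$ by $n_s+(1+2n_s)vv^\dagger$. This raises the population but leaves the amplified correlations unchanged.
* Gaussian imaging blur of rms width $b$ replaces $\xi^2$ by $\xi^2+4b^2$ and multiplies the bunching by $(1+4b^2/\xi^2)^{-1/2}$. Suppose the quoted $10\ \mu$m resolution is a full width at half maximum. Then $g_2(0)=1.9$, as observed, but $x_{1/2}$ rises only to $16\ \mu$m.

The measured length also decreased at later times, opposite to Eq. (11). This trend occurred as depletion became appreciable, and it lies outside the present theory.

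## VI. CONCLUSION

Within Bogoliubov theory, the atoms created by a quench with $0<Q<U_0$ are described at high gain by the Gibbs operator $e^{-2tH}$. The error is bounded for any density profile. In a harmonic trap this yields the HBT function, the density profile and the number of modes in closed form. Theorem 1 bounds the growth rates at any gain.

Our results do not cover depletion, or deep quenches in which the fastest mode has nonzero momentum. The constants in the error bounds also deteriorate at the ends of the allowed range of $Q$. Measuring $\xi$, $\sigma$ and the variance of $N_+$ together, before depletion sets in, would test Eqs. (11) and (12) without fitting parameters.
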